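# A short proof of the Chang–Jin theorem on Navier–Stokes flow in a half-space with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Jin proved local existence and uniqueness of $L^q$ solutions of the Navier–Stokes equations in a half-space, for $q>n+2$, with initial and boundary data in Besov spaces of negative order. We give a short proof that quotes no result about the Stokes system. Subtracting an explicit gradient from each test field reduces the linear estimate to two scalar inequalities. One application of the Hahn–Banach theorem then treats all the data at once. The proof also covers $q=n+2$.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$, $H=\{(x',x_n)\in\mathbb R^n:x_n>0\}$ and $Q_T=H\times(0,T)$. We consider

$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla P=0,\quad \operatorname{div}u=0\ \text{ in }Q_T,\qquad u|_{t=0}=h,\quad u|_{x_n=0}=g. \tag{1}
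$$

Fix a bounded interval $I=(0,T_0)$. Data given for all $t>0$ are simply restricted to $I$. Write $B^s_q=B^s_{q,q}$ and assume

$$
\begin{gathered}
h\in B_q^{-2/q}(H),\qquad \operatorname{div}h=0,\qquad g_n\in L^q\big(I;\dot B_q^{-1/q}(\mathbb R^{n-1})\big),\\
g\in L^q\big(I;B_q^{-1/q}(\mathbb R^{n-1})\big)+L^q\big(\mathbb R^{n-1};B_q^{-1/(2q)}(I)\big).
\end{gathered}\tag{2}
$$

Let $M$ be the sum of the three norms in (2), and put $L=-\partial_t-\Delta$.

Let $0<T\le T_0$. A *test pair* $(\Phi,\varphi)$ consists of a vector field and a function in $C_c^\infty(\overline H\times[0,T))$, with $\operatorname{div}\Phi=0$ and $\Phi|_{x_n=0}=0$. A field $u\in L^q(Q_T)$ is a *weak solution* of (1) if, with $F=u\otimes u$, every test pair satisfies

$$
\int_{Q_T}u\cdot(L\Phi+\nabla\varphi)
=\langle h,\Phi(0)\rangle+\langle g,\partial_n\Phi\rangle-\langle g_n,\varphi\rangle+\int_{Q_T}F:\nabla\Phi. \tag{3}
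$$

The pairings with $g$ and $g_n$ are taken on $x_n=0$.

**Theorem.** *Let $n+2\le q<\infty$ and assume (2).*

1. *For some $T^*\in(0,T_0]$, problem (1) has a weak solution $u\in L^q(Q_{T^*})$. If $q>n+2$, then $T^*$ depends only on $n,q,T_0,M$.*
2. *For each $T\le T_0$ there is at most one weak solution in $L^q(Q_T)$.*
3. *Every such solution satisfies $\nabla u\in L^{q/2}_{\rm loc}(Q_T)$.*

For $q>n+2$ this is the main theorem of Chang and Jin [CJ1, Theorem 1.1]. Two remarks compare the definitions of solution.

- With $\varphi=0$, (3) is the identity in [CJ1, Definition 2.2], where the boundary term is printed with the opposite sign. Only the tangential part $g'$ enters that term, because $\partial_n\Phi_n=0$ on the boundary. Replacing $g'$ by $-g'$ therefore covers either convention.
- With $\Phi=0$, (3) says that $\operatorname{div}u=0$ and $u_n|_{x_n=0}=g_n$. These conditions belong to (1) and are implicit in that definition. Uniqueness requires them, since the identity with $\varphi=0$ does not involve $g_n$.

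### 1.2 Earlier work

Chang and Jin write the Stokes solution as a sum of four potentials. Their proof uses a solenoidal extension of $h$, Solonnikov's Poisson kernel for the Stokes system, and a decomposition of that kernel due to Chang and Choe. It also uses four lemmas on heat potentials in anisotropic Besov spaces, obtained from maximal regularity, trace theorems and interpolation. Uniqueness rests on a density statement for the adjoint Stokes problem, which is not proved there. Their later papers [CJ2, CJ3] treat small global solutions and other regularity scales.

The other established approach to rough boundary data is the duality method of Amann [A], Farwig–Galdi–Sohr [FGS] and Farwig–Kozono–Sohr [FKS]. A recent version for irregular bounded domains is [BLS]. This method takes the $L^p$ theory of the Stokes operator as input, in the form of maximal regularity and semigroup estimates. That theory contains most of the difficulty.

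For zero boundary data, Ukai [U] reduced the half-space Stokes system to heat equations by means of tangential Riesz transforms. See [DZ, MM, BG] for developments of his formula.

### 1.3 What is new

The contribution is the proof. After a normalization of $F$, both sides of (3) are unchanged by the substitution

$$
(\Phi,\varphi)\longmapsto(\Psi,\chi)=(\Phi-\nabla\theta,\ \varphi+L\theta),
$$

provided $\theta$ vanishes to second order on the boundary. We choose

$$
\theta=R\cdot\int_0^{x_n}\Phi'\,dy,
$$

where $R$ is the tangential Riesz transform. Then the sum $L\Psi+\nabla\chi$ controls each of its two terms in $L^{q'}$. This gives existence for the linear problem without constructing a solution formula or taking traces of rough functions. Reversing the substitution gives uniqueness.

The proof uses no Stokes kernel, Stokes semigroup, Helmholtz projection on $H$, solenoidal extension, anisotropic trace theorem or interpolation argument. Existence and uniqueness do not even use maximal regularity for the heat equation: their only singular integrals are Riesz transforms. The endpoint $q=n+2$, which is not in [CJ1], needs no extra argument.

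Several ideas are borrowed. The operators in Lemma 2 and the combination $u'+Ru_n$ are Ukai's. Moving a gradient between velocity and pressure is familiar from the gauge method [EL]. Section 5 follows the standard fixed point argument of Fabes–Jones–Rivière [FJR] and Serrin's use of the vorticity [Se].

## 2. Notation and quoted facts

Throughout, $q\ge n+2\ge4$, $0<T\le T_0$, and

$$
\frac1p=1-\frac1q,\qquad \frac1r=1-\frac2q,\qquad \alpha=\frac12-\frac{n+2}{2q}\ge0 .
$$

Thus $1<p<2$. We write $\|\cdot\|_s$ for the norm of $L^s(Q_T)$ and $\bar f$ for the extension of $f$ by zero. Constants in $\lesssim$ depend only on $n,q,T_0$.

Besides basic Sobolev space theory and the inequalities of Young, Minkowski and Hardy, we use four textbook facts.

**Fact 1** [St, Chapters II–IV]. Riesz transforms are bounded on $L^s$ for $1<s<\infty$. By the Marcinkiewicz theorem, so are the multipliers $\xi_k\xi_l/(i\tau+|\xi|^2)$ on $\mathbb R^{n+1}$. The latter are used only for part 3 of the theorem.

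**Fact 2** (Hardy–Littlewood–Sobolev [St, Chapter V]). Convolution with $|t|^{-1+1/q}$ maps $L^p(\mathbb R)$ boundedly into $L^r(\mathbb R)$.

**Fact 3** [T1, Chapters 2 and 4; T2, Chapter 5]. Let $0<s<1/p$, and let $\Omega\subset\mathbb R^d$ be the whole space, a half-space or an interval. The space $W^{s,p}(\Omega)$ has norm $\|\psi\|_{L^p}+[\psi]_s$, where

$$
[\psi]_s^p=\iint_{\Omega\times\Omega}\frac{|\psi(x)-\psi(y)|^p}{|x-y|^{d+sp}}\,dx\,dy .
$$

The set $C_c^\infty(\Omega)$ is dense in $W^{s,p}(\Omega)$, and the dual space is $B_q^{-s}(\Omega)$. On $\mathbb R^d$ one also has $|\langle b,\psi\rangle|\le C\|b\|_{\dot B_q^{-s}}[\psi]_s$.

**Fact 4** (Gagliardo [G]). For $\psi\in W^{1,p}(H)$, one has $[\psi|_{x_n=0}]_{1/q}\lesssim\|\nabla\psi\|_{L^p(H)}$.

Let $\mathcal W$ be the class of smooth functions, or fields, on $\overline H\times[0,\infty)$ that lie in $L^p$ together with all their derivatives and vanish for $t\ge T-\varepsilon$, for some $\varepsilon>0$. By Sobolev embedding, all their derivatives lie in $L^s$ for $p\le s\le\infty$. The same holds on each slice $t=\text{const}$ or $x_n=\text{const}$.

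For $\psi$ on $\Sigma=\mathbb R^{n-1}\times(0,\infty)$, put

$$
\|\psi\|_X^p=\|\psi\|_{L^p(\Sigma)}^p
+\int_{\mathbb R^{n-1}}\frac{\|\psi(\cdot+z,\cdot)-\psi\|_{L^p(\Sigma)}^p}{|z|^{n-1+p/q}}\,dz
+\int_0^\infty\frac{\|\psi(\cdot,\cdot+\tau)-\psi\|_{L^p(\Sigma)}^p}{\tau^{1+p/(2q)}}\,d\tau .
$$

Since $2/q<1/p$, Facts 3 and 4 give, for $\psi\in\mathcal W$,

$$
|\langle h,\psi(0)\rangle|\lesssim M\|\psi(0)\|_{W^{2/q,p}(H)},\qquad
|\langle g,\psi\rangle|\lesssim M\|\psi|_{x_n=0}\|_X,\qquad
|\langle g_n,\psi\rangle|\lesssim M\|\nabla\psi\|_p. \tag{4}
$$

Cutting off near $t=0$ and for large $x'$ approximates $\psi|_{x_n=0}$ in the $X$-norm by elements of $C_c^\infty(\mathbb R^{n-1}\times I)$, because $1/(2q)<1/p$. Hence the boundary pairings depend only on the distribution $g$, and the two meanings of $\langle g_n,\psi\rangle$ agree.

Finally, let $R$ and $\Lambda$ be the operators in $x'$ with symbols $i\xi'/|\xi'|$ and $|\xi'|$. They preserve $\mathcal W$, and they commute with derivatives and with restriction to $x_n=0$. The components of $R$ are skew-adjoint, and

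$$
R\cdot\nabla'=-\Lambda,\qquad \Lambda R=\nabla',\qquad \Delta=(\partial_n-\Lambda)(\partial_n+\Lambda). \tag{5}
$$

## 3. Two scalar lemmas

**Lemma 1.** *If $\Psi\in\mathcal W$ vanishes on $x_n=0$, then*

$$
\|\nabla\Psi\|_r\lesssim T^\alpha\|L\Psi\|_p,\qquad
\|\Psi(0)\|_{W^{2/q,p}(H)}+\|\partial_n\Psi|_{x_n=0}\|_X\lesssim\|L\Psi\|_p .
$$

*Proof.* Extend $\Psi$ and $k=L\Psi$ oddly in $x_n$. The extension of $\Psi$ is $C^1$, so $L\Psi=k$ holds across $x_n=0$. With $\Gamma_s$ the heat kernel of $\mathbb R^n$, Duhamel's formula reads

$$
\Psi(t)=\int_0^\infty\Gamma_s*k(t+s)\,ds. \tag{6}
$$

*The gradient.* By Young's inequality, convolution with $\nabla\Gamma_s$ maps $L^p(\mathbb R^n)$ to $L^r(\mathbb R^n)$ with norm at most $Cs^{-1/2-n/(2q)}$. For $s\le T$ this is at most $CT^\alpha s^{-1+1/q}$. Fact 2 gives the first estimate.

*An inequality of Hardy type.* For $a\ge0$, $m>0$ and $d\ge1$,

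$$
\int_{\mathbb R^d}\Big(\int_0^\infty\min\Big\{1,\frac{|z|^m}{y}\Big\}^{1/2}a(y)\,dy\Big)^p\frac{dz}{|z|^{d+mp/q}}\le C_{d,m,p}\int_0^\infty a^p. \tag{7}
$$

To see this, put $\rho=|z|^m$ and $y=\rho\sigma$. Since $p-p/q=1$, the left side is a constant times

$$
\int_0^\infty\Big(\int_0^\infty\min\{1,\sigma^{-1/2}\}\,a(\rho\sigma)\,d\sigma\Big)^pd\rho .
$$

Now apply Minkowski's inequality. The integral $\int_0^\infty\min\{1,\sigma^{-1/2}\}\sigma^{-1/p}d\sigma$ is finite because $1<p<2$.

*The initial trace.* Translation by $z$ changes $\Gamma_s$ by at most $C\min\{1,|z|/\sqrt s\}$ in $L^1$. Use (6), and then (7) with $m=2$ and $a(s)=\|k(s)\|_{L^p(\mathbb R^n)}$. This gives $[\Psi(0)]_{2/q}\lesssim\|k\|_p$. Also $\|\Psi(0)\|_{L^p}\le\int_0^Ta\lesssim\|k\|_p$.

*The lateral trace.* Let $\psi=\partial_n\Psi|_{x_n=0}$. Differentiating (6) gives

$$
\psi(x',t)=\int_0^\infty\!\!\iint K_y(w,s)\,k(x'-w,y,t+s)\,dw\,ds\,dy,
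\qquad K_y(w,s)=\frac ys\,\Gamma_s(w,y)\,\mathbf 1_{s>0}.
$$

Here $K_y(w,s)=y^{-n-1}K_1(w/y,s/y^2)$ and $K_1\in W^{1,1}(\mathbb R^{n-1}\times\mathbb R)$. Hence translation by $z$ in $w$ changes $K_y$ by at most $C\min\{1,|z|/y\}$ in $L^1$. Translation by $\tau$ in $s$ changes it by at most $C\min\{1,\sqrt\tau/y\}^2$.

These minima are at most $1$, so their exponents may be lowered to $1/2$. Apply Young's inequality, and then (7) with $a(y)=\|k(\cdot,y,\cdot)\|_{L^p(\Sigma)}$, once with $m=1$ and once with $m=1/2$. This bounds the last two terms of $\|\psi\|_X^p$ by $C\|k\|_p^p$. The last term controls the first, because $\psi(\cdot,\cdot+\tau)=0$ for $\tau>T_0$. ∎

**Lemma 2.**

(a) *Every $\chi\in\mathcal W$ satisfies $\|\nabla\chi\|_p\lesssim\|(\partial_n-\Lambda)\chi\|_p$.*

(b) *For every $k\in\mathcal W$ there is $\theta\in\mathcal W$ with $(\partial_n+\Lambda)\theta=\partial_1k$ and $\theta|_{x_n=0}=0$.*

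*Proof.* The vector-valued symbols

$$
m_\pm(\xi)=\frac{i\xi}{i\xi_n\pm|\xi'|}
=\frac{\xi}{|\xi|}\Big(\frac{\xi_n}{|\xi|}\pm\frac{i\xi'}{|\xi'|}\cdot\frac{\xi'}{|\xi|}\Big)
$$

define sums of products of Riesz transforms in $x$ and in $x'$. So $m_\pm(D)$ are bounded on $L^p(\mathbb R^n)$. Below, a hat denotes the $L^2$ Fourier transform in $x'$, at fixed $t$.

(a) Let $k=(\partial_n-\Lambda)\chi$. For almost every $\xi'$, the function $\hat\chi(\xi',\cdot)$ is square integrable. Therefore

$$
\hat\chi(\xi',x_n)=-\int_{x_n}^\infty e^{-(y-x_n)|\xi'|}\,\hat k(\xi',y)\,dy .
$$

It follows that $\nabla\chi=m_-(D)\bar k$ in $H$.

(b) Define

$$
\hat\theta(\xi',x_n)=i\xi_1\int_0^{x_n}e^{-(x_n-y)|\xi'|}\,\hat k(\xi',y)\,dy .
$$

This solves the equation and vanishes at $x_n=0$. It is the first component of $m_+(D)\bar k$, so $\theta$ and all its derivatives in $(x',t)$ lie in $L^p$. The remaining derivatives lie in $L^p$ by induction, since $\partial_n\theta=\partial_1k+R\cdot\nabla'\theta$. ∎

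## 4. The linear problem

**Proposition.** *Assume (2), and let $F\in L^{q/2}(Q_T)$ be any matrix field. Exactly one $u\in L^q(Q_T)$ satisfies (3) for all test pairs. Moreover,*

$$
\|u\|_q\lesssim M+T^\alpha\|F\|_{q/2}. \tag{8}
$$

In both halves of the proof we use that a solenoidal field $\Phi$ vanishing on $x_n=0$ can be written as

$$
\Phi=(\partial_nA,\,-\nabla'\cdot A),\qquad A=\int_0^{x_n}\Phi'(x',y,t)\,dy. \tag{9}
$$

Here $A=\partial_nA=0$ on $x_n=0$.

### Existence

**Step 1: normalize $F$.** Let $P_0=\sum_{i,j}\Delta^{-1}\partial_i\partial_j\bar F_{ij}$, defined by Riesz transforms on $\mathbb R^n$. Replace $F$ by $F-P_0\,\mathrm{Id}$. This does not change (3), since $\operatorname{div}\Phi=0$, and it increases $\|F\|_{q/2}$ by at most a constant factor.

Suppose that

$$
\theta\in\mathcal W,\qquad \theta=\partial_n\theta=0\ \text{ on }x_n=0. \tag{10}
$$

Then $\bar\theta(t)\in W^{2,r}(\mathbb R^n)$. By the definition of $P_0$, the new $F$ therefore satisfies $\int_{Q_T}F:\nabla^2\theta=0$.

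**Step 2: invariance.** Let $\ell(\Phi,\varphi)$ denote the right side of (3). It is defined and linear for arbitrary $\Phi,\varphi\in\mathcal W$. We claim that

$$
\ell(\nabla\theta,-L\theta)=0\quad\text{whenever (10) holds}. \tag{11}
$$

The term with $F$ vanishes by Step 1. The term $\langle h,\nabla\theta(0)\rangle$ vanishes because $\operatorname{div}h=0$ and $\theta(0)$ is a $W^{2,p}$ limit of functions in $C_c^\infty(H)$. On $x_n=0$ we have $\partial_n\nabla\theta=(0,\partial_n^2\theta)$ and $L\theta=-\partial_n^2\theta$. So the remaining terms $\langle g,\partial_n\nabla\theta\rangle+\langle g_n,L\theta\rangle$ cancel.

**Step 3: choose $\theta$.** For a vector field $v$, put $Nv=v_n+R\cdot v'$. The operator $N$ is bounded on $L^p$ and commutes with $L$. By (5), $N\nabla=\partial_n-\Lambda$.

Given a test pair $(\Phi,\varphi)$, take $A$ from (9) and set

$$
\theta=R\cdot A,\qquad \Psi=\Phi-\nabla\theta,\qquad \chi=\varphi+L\theta .
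$$

The field $A$ is smooth and has compact support in $(x',t)$. For large $x_n$ we have $\nabla'\cdot A=-\Phi_n=0$, and hence $\theta=0$. Thus $\theta$ satisfies (10), and $\Psi\in\mathcal W$ vanishes on $x_n=0$.

Moreover, $\partial_n\theta=R\cdot\Phi'$ and $\Lambda\theta=\nabla'\cdot A=-\Phi_n$. So $N\nabla\theta=N\Phi$, that is, $N\Psi=0$.

**Step 4: estimate.** Put

$$
f=L\Phi+\nabla\varphi=L\Psi+\nabla\chi .
$$

Since $N\Psi=0$, we have $Nf=(\partial_n-\Lambda)\chi$. Lemma 2(a) gives $\|\nabla\chi\|_p\lesssim\|f\|_p$, and hence also $\|L\Psi\|_p\lesssim\|f\|_p$. By (11), (4), Hölder's inequality and Lemma 1,

$$
|\ell(\Phi,\varphi)|=|\ell(\Psi,\chi)|\lesssim\big(M+T^\alpha\|F\|_{q/2}\big)\,\|f\|_p .
$$

Therefore $L\Phi+\nabla\varphi\mapsto\ell(\Phi,\varphi)$ is a well-defined bounded linear functional on a subspace of $L^p(Q_T)^n$. By the Hahn–Banach theorem, it is represented by some $u\in L^q(Q_T)^n$ satisfying (8). This is (3). ∎

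### Uniqueness

Let $u\in L^q(Q_T)$ satisfy $\int u\cdot(L\Phi+\nabla\varphi)=0$ for all test pairs. We show that $u=0$.

**Step 5: remove the compact support.** The identity holds for all $\varphi\in\mathcal W$ and all solenoidal $\Phi\in\mathcal W$ vanishing on $x_n=0$.

To see this, let $\eta_j(x)=\eta(x/j)$, where $\eta\in C_c^\infty(\mathbb R^n)$ equals $1$ on the unit ball. With $A$ from (9), use the test pairs

$$
\Phi_j=\big(\partial_n(\eta_jA),\,-\nabla'\cdot(\eta_jA)\big),\qquad \varphi_j=\eta_j\varphi .
$$

Each derivative of $\Phi_j-\eta_j\Phi$ is a sum of terms $\partial^\beta A\,\partial^\gamma\eta_j$ with $|\gamma|\ge1$. Such a term is bounded by $C|\partial^\beta A|\,(1+x_n)^{-1}\mathbf 1_{|x|\ge j}$.

We have $\partial^\beta A/(1+x_n)\in L^p$. This is immediate if $\partial^\beta$ contains $\partial_n$, and otherwise it follows from Hardy's inequality. By dominated convergence, $L\Phi_j+\nabla\varphi_j\to L\Phi+\nabla\varphi$ in $L^p$.

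**Step 6: $u'=-Ru_n$.** Let $k\in C_c^\infty(Q_T)^{n-1}$. Formula (6), applied to the odd extension of $k$, gives $\zeta\in\mathcal W$ with $L\zeta=k$ and $\zeta|_{x_n=0}=0$. Put

$$
\Psi=\partial_1(\zeta,\,-R\cdot\zeta).
$$

By Lemma 2(b) there is $\theta\in\mathcal W$ with $(\partial_n+\Lambda)\theta=-\Psi_n$ and $\theta|_{x_n=0}=0$. This equation also gives $\partial_n\theta|_{x_n=0}=0$. Since $\Psi_n=-R\cdot\Psi'$, the identities (5) give

$$
\Delta\theta=-(\partial_n-\Lambda)\Psi_n=-\operatorname{div}\Psi .
$$

So $\Phi=\Psi+\nabla\theta$ is solenoidal and vanishes on $x_n=0$. Apply Step 5 with this $\Phi$ and with $\varphi=-L\theta$:

$$
0=\int_{Q_T}u\cdot L\Psi=\int_{Q_T}(u'+Ru_n)\cdot\partial_1k .
$$

Thus $u'+Ru_n$ is independent of $x_1$. It lies in $L^q(Q_T)$, so it is zero.

**Step 7: $u_n=0$.** Let $\eta\in C_c^\infty(\mathbb R^n\times(0,T))$, whose support may cross $x_n=0$. Apply Step 5 with $\Phi=0$ and $\varphi=(\partial_n+\Lambda)\eta$. By Step 6 and (5),

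$$
0=\int_{Q_T}u\cdot\nabla\varphi=\int_{Q_T}u_n\,(\partial_n-\Lambda)\varphi=\int_{Q_T}u_n\,\Delta\eta .
$$

For almost every $t$, the function $\bar u_n(\cdot,t)$ is therefore harmonic on $\mathbb R^n$. It vanishes for $x_n<0$, so it vanishes identically. Step 6 now gives $u=0$. ∎

## 5. Proof of the theorem

A solution of (3) on $Q_T$ restricts to a solution on $Q_t$ for every $t<T$. The constant in (8) does not depend on $T\le T_0$.

**Part 1: existence.** Let $u^0\in L^q(Q_{T_0})$ be given by the Proposition with $F=0$. For $v,w\in L^q(Q_T)$, let $S(v,w)$ be the solution with $h=0$, $g=0$ and $F=v\otimes w$. By the Proposition, $S$ is bilinear and

$$
\|S(v,w)\|_q\le C_0T^\alpha\|v\|_q\|w\|_q .
$$

Also by the Proposition, $u$ is a weak solution of (1) if and only if $u=u^0+S(u,u)$.

Since $\|u^0\|_{L^q(Q_T)}\to0$ as $T\to0$, we can choose $T=T^*$ so that

$$
4C_0T^\alpha\|u^0\|_{L^q(Q_T)}<1 .
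$$

If $q>n+2$, then $\alpha>0$, and the bound $\|u^0\|_q\lesssim M$ shows that $T^*$ can be chosen in terms of $n,q,T_0,M$.

The map $u\mapsto u^0+S(u,u)$ sends the closed ball of radius $2\|u^0\|_q$ in $L^q(Q_{T^*})$ into itself and is a contraction there. Its fixed point is a weak solution.

**Part 2: uniqueness.** Let $u,v\in L^q(Q_T)$ be weak solutions, and put $w=u-v$. Then $w$ satisfies (3) with $h=0$, $g=0$ and $F=u\otimes w+w\otimes v$.

Let $t_0\in[0,T]$ be maximal such that $w=0$ almost everywhere on $Q_{t_0}$, and suppose $t_0<T$. Since $F$ vanishes before time $t_0$, estimate (8) gives, for $t_0<t\le T$,

$$
\|w\|_{L^q(Q_t)}\lesssim\big(\|u\|_{L^q(H\times(t_0,t))}+\|v\|_{L^q(H\times(t_0,t))}\big)\,\|w\|_{L^q(Q_t)} .
$$

The factor in parentheses tends to zero as $t\downarrow t_0$. Hence $w=0$ on $Q_t$ for some $t>t_0$, a contradiction.

**Part 3: the gradient.** Let $\omega_{ij}=\partial_iu_j-\partial_ju_i$. Test (3) with $\varphi=0$ and $\Phi=e_j\partial_i\eta-e_i\partial_j\eta$, where $\eta\in C_c^\infty(Q_T)$. This shows that, in $Q_T$, the distribution $(\partial_t-\Delta)\omega_{ij}$ is a linear combination of second spatial derivatives of the entries of $\bar u\otimes\bar u\in L^{q/2}(\mathbb R^{n+1})$.

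By Fact 1, the same equation has a solution in $L^{q/2}(\mathbb R^{n+1})$. Its difference from $\omega_{ij}$ solves the homogeneous heat equation in $Q_T$, and is therefore smooth there. Hence $\omega_{ij}\in L^{q/2}_{\rm loc}(Q_T)$.

Now let $v=\eta u$ with $\eta\in C_c^\infty(Q_T)$. Then $v$, $\operatorname{div}v=u\cdot\nabla\eta$ and all $\partial_iv_j-\partial_jv_i$ lie in $L^{q/2}(\mathbb R^{n+1})$. Since

$$
\Delta v_j=\partial_j\operatorname{div}v+\sum_i\partial_i(\partial_iv_j-\partial_jv_i),
$$

the boundedness of the Riesz transforms gives $\nabla v\in L^{q/2}$. Thus $\nabla u\in L^{q/2}_{\rm loc}(Q_T)$. ∎
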